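# Spin Correlation Tests of Dirac and Majorana Neutrinos in High-Energy $e^+e^-$ Collisions

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper deals with the identification of pair-produced heavy neutrinos in $e^+e^-$ collisions. The tests derived here need only one collision energy and do not rely on lepton number violating events.

Two identical Majorana neutrinos produced at $90^\circ$ from opposite-helicity beams are shown to be in one fixed, maximally entangled spin state. This holds to all orders and for arbitrary interactions. For a Dirac neutrino the probability of any other spin state equals the $C$-odd fraction of the cross section at that angle.

Finite angular ranges are studied at tree level, in models with any number of vector and scalar bosons. A ratio of decay plane correlations is found to be at most $1/8$ for a Majorana neutrino, whatever the masses and couplings, and this bound is optimal. For a large class of Dirac and pseudo-Dirac neutrinos the ratio is at least $2/5$. We also determine all models in which Dirac or degenerate neutrinos reproduce the spin density matrix of a single Majorana neutrino.

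## 1 Introduction

Whether a neutrino is its own antiparticle has been an open question since the work of Majorana. For the light neutrinos the answer is hidden by their small masses [1]. A heavy neutrino produced at a collider would offer much better prospects.

The thesis of Vuopionperä [2], based on refs. [3], studied heavy neutrino production in $e^+e^-$ collisions for general gauge and Yukawa couplings. It separated the Dirac and Majorana cases by same-sign lepton pairs, by angular distributions and by the threshold behaviour. The forward-backward symmetry of Majorana particles goes back to Petcov [4]. It is also the basis of recent proposals for single neutrino production [5].

These methods leave gaps. A threshold scan needs several collision energies. The forward-backward asymmetry vanishes also for a Dirac neutrino with a vector coupling. A pseudo-Dirac pair whose splitting is larger than its width gives as many same-sign pairs as a Majorana neutrino [6], and its angular distribution is symmetric too.

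Spins carry more information. The spin-dependent Dirac and Majorana cross sections for $Z^0$ exchange were given by Kogo and Tsai and by Hoefer and Sehgal [7]. The closest general analysis is that of Moortgat-Pick and Fraas [8], who derived forward-backward relations for the full spin density matrix from $CP$ invariance, or from $CPT$ invariance at lowest order. Their relations hold also for two *different* Majorana particles, a case treated further in [9]. A Dirac pair with a vector coupling is equivalent to two degenerate Majorana particles, and so it satisfies all of them. Entanglement in heavy fermion pair production has been studied in [10].

Here we use the fact that the two neutrinos are identical. The combination of exchange symmetry with a rotation at $90^\circ$ is a known tool in the scattering of identical particles (see Section 2.8.4 of [11]), and our use of it is analogous to the Hong-Ou-Mandel test for photons [12]. For $Z^0$ exchange the resulting spin state can be read from the formulas of [7]. To our knowledge its use as an all-order test is new, as are the inequalities and the classification for general gauge models.

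In Section 2 we consider arbitrary interactions. Section 3 treats extended gauge models and the measurement of the correlations. Section 4 contains the conclusions.

### Summary of the Results

All results refer to initial states with $J_z=\pm1$ along the beam.

**Result I: The spin state at $90^\circ$.** A pair of identical Majorana neutrinos is in the state $(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)/\sqrt2$, quantized along the beam. No discrete symmetry is assumed, and absorptive parts are allowed. For any set of degenerate neutrinos, the probability of this state is the fraction of pairs that are symmetric in the species label (Section 2.1).

**Result II: The Majorana inequality.** Let $\theta$ be the production angle and $\Delta\phi$ the angle between the two decay planes. Let $I(c_0)$ be the expected sum of $\cos\Delta\phi/\sin^2\theta$ over events with $|\cos\theta|<c_0$, divided by the analysing powers of the decays. For a Majorana neutrino with any tree-level vector and scalar exchanges, $I(c_0)/c_0^3$ is non-decreasing. In particular $I(\frac14)\le\frac18 I(\frac12)$. All other linear inequalities for this correlation are also determined (Sections 3.2 and 3.4).

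**Result III: The Dirac inequality.** Suppose that the exchanged bosons carry no lepton number, and that charged and neutral exchanges do not interfere destructively in the vector coupling. Then a Dirac or pseudo-Dirac neutrino has $I(\frac14)\ge\frac25 I(\frac12)$ (Section 3.2).

**Result IV: The indistinguishable models.** Fix the energy and the beam helicities. A tree-level model has the same spin density matrix as a tree-level Majorana model if and only if its amplitude is the Majorana amplitude times a constant symmetric matrix in species space (Section 3.3).

## 2 Neutrino Pairs with Arbitrary Interactions

We consider $e^-e^+\to N_iN_j$ in the centre-of-mass frame, with the $z$ axis along the electron beam. The fields $N_1,\dots,N_d$ are Majorana fields of mass $m$. A Majorana neutrino corresponds to $d=1$, and a Dirac neutrino to $d=2$ with $\Psi=(N_1+iN_2)/\sqrt2$. A pseudo-Dirac pair also has $d=2$, with a splitting too small to affect the production kinematics. The neutrinos are assumed to be narrow. We write $\beta=(1-4m^2/s)^{1/2}$ and $\gamma=\sqrt s/2m$.

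Let $\psi_{ij}(\mathbf n)\in\mathbb C^2\otimes\mathbb C^2$ be the amplitude for $N_i$ to move along $\mathbf n$ and $N_j$ along $-\mathbf n$. Spins are defined in the rest frames reached by pure boosts. For $\mathbf n=(\sin\theta,0,c)$, with $c=\cos\theta$, we write $\psi_{ij}(c)$. The spin density matrix summed over species is

$$
\rho(c)=\sum_{ij}\psi_{ij}\psi_{ij}^\dagger=\frac14\frac{d\sigma}{dc}\left[1+\mathbf B_1\!\cdot\boldsymbol\sigma\otimes1+1\otimes\mathbf B_2\!\cdot\boldsymbol\sigma+C_{ab}\,\sigma_a\otimes\sigma_b\right].\tag{1}
$$

Each event is counted once in the range $0\le c\le1$. The matrix $\rho$ does not depend on the basis in species space.

The initial state is taken to have $J_z=\lambda=\pm1$. If the interactions conserve electron chirality, only these states annihilate for $m_e\to0$, and the beams may be unpolarized. Otherwise they are selected with longitudinal polarizations $P_\mp$. The helicities $h,h'$ of the beams then have the weights $\frac14(1+hP_-)(1+h'P_+)$, so the four sign choices of $P_\mp$ determine each helicity combination.

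### 2.1 The Spin State at $90^\circ$

Let $P$ interchange the two spins, and let $S_z$ be the total spin along the beam. Fermi statistics and invariance under rotations $R_\varphi$ about the beam give

$$
\psi_{ji}(-\mathbf n)=-P\,\psi_{ij}(\mathbf n),\qquad \psi_{ij}(R_\varphi\mathbf n)=e^{i\varphi(\lambda-S_z)}\psi_{ij}(\mathbf n).\tag{2}
$$

The direction $-\mathbf n(c)$ equals $R_\pi\mathbf n(-c)$, and $e^{i\pi\lambda}=-1$. Combining the two relations we obtain

$$
\psi_{ij}(c)=U\psi_{ji}(-c),\qquad U=P\,e^{-i\pi S_z}.\tag{3}
$$

The operator $U$ equals $-1$ on the singlet and on the triplet states with $S_z=\pm1$. It equals $+1$ only on the Bell state

$$
|\Phi\rangle=\frac{|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle}{\sqrt2}.
$$

At $c=0$, eq. (3) therefore says that $\psi_{ij}+\psi_{ji}$ is proportional to $|\Phi\rangle$, while $\psi_{ij}-\psi_{ji}$ is orthogonal to it. Define

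$$
F(c)=\frac{\langle\Phi|\rho|\Phi\rangle}{\operatorname{Tr}\rho}=\frac14\left(1+C_{xx}+C_{yy}-C_{zz}\right).
$$

Provided the cross section at $90^\circ$ does not vanish, we have

$$
F(0)=\frac{\sum_{ij}\|\psi_{ij}(0)+\psi_{ji}(0)\|^2}{4\sum_{ij}\|\psi_{ij}(0)\|^2}.\tag{4}
$$

For a Majorana neutrino this gives $F(0)=1$, which fixes all fifteen spin observables:

$$
\mathbf B_1=\mathbf B_2=0,\qquad C=\operatorname{diag}(1,1,-1).\tag{5}
$$

This is Result I. Only eq. (2) was used, so the result is unaffected by loops, resonance widths and $CP$ violation. It applies to the two-body final state. Soft photons only multiply the amplitude by a spin-independent factor, but hard photons at large angles have to be vetoed.

For a Dirac pair $N\bar N$ the interchange of the species labels is charge conjugation. Hence $1-F(0)$ is the $C$-odd fraction of the cross section at $90^\circ$. The $S$ wave sought in a threshold scan is one such $C$-odd contribution. Another is the ${}^1P_1$ state produced by an electric dipole coupling. It has a $\beta^3$ threshold and no forward-backward asymmetry, and so passes both of these Majorana tests, but it gives $F(0)=0$.

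### 2.2 Other Production Angles

An experiment needs a finite angular range. Suppose first that only orbital angular momenta up to $L$ contribute. Then $\psi$ is a trigonometric polynomial of degree at most $L$ in $\theta$, and Bernstein's inequality [13] gives $\max\|d\psi/d\theta\|\le L\max\|\psi\|$. For a Majorana neutrino the part of $\psi$ orthogonal to $|\Phi\rangle$ vanishes at $\theta=\pi/2$. Integrating from there, we find

$$
[1-F(c)]\,\frac{d\sigma}{dc}\le L^2\left(\theta-\frac\pi2\right)^2\max_c\frac{d\sigma}{dc}.\tag{6}
$$

Some dynamical information of this kind is unavoidable. Take any Dirac amplitude and define $\psi^\pm=(\psi_{N\bar N}\pm\psi_{\bar NN})/\sqrt2$. Then

$$
\rho=\psi^+\psi^{+\dagger}+\psi^-\psi^{-\dagger},\qquad \psi^\pm(c)=\pm U\psi^\pm(-c).
$$

Let $\eta(c)$ be a smooth odd function equal to $1$ for $c>\delta$. The amplitude

$$
\chi=\psi^++\eta(c)\,e^{i\kappa c^2}\psi^-
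$$

satisfies the Majorana condition $\chi(c)=U\chi(-c)$. For $c>\delta$, the matrix $\chi\chi^\dagger$ differs from $\rho$ only by oscillating terms. By the Riemann-Lebesgue lemma these disappear from every angular bin as $\kappa\to\infty$. The conditions (2) alone thus cannot exclude a Majorana neutrino from binned measurements of $\rho$ away from $90^\circ$.

## 3 Extended Gauge Models

We now consider the class of models of [2], with arbitrarily many neutral and charged vector bosons and scalars. The amplitudes are evaluated at tree level with $m_e=0$. Exchange in the $t$ channel produces all partial waves, so eq. (6) does not apply. Its role will be taken by the positivity of the pole residues.

### 3.1 Production Amplitudes

For $\lambda=-1$ only the field $P_Le$ takes part, and neutral scalars do not contribute. The relevant Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\sum_l Z_{l\mu}\left[g_l\,\bar e\gamma^\mu P_Le+\tfrac12\bar N\gamma^\mu(G_lP_L-G_l^TP_R)N\right]\\
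&+\sum_k\left[W^+_{k\mu}\,x_{ki}\,\bar N_i\gamma^\mu P_Le+H_k^+\,h_{ki}\,\bar N_iP_Le+\text{h.c.}\right].
\end{aligned}\tag{7}
$$

The matrices $G_l$ are Hermitian, and $x_k,h_k$ are arbitrary complex vectors. The case $\lambda=+1$ follows by $P_L\leftrightarrow P_R$, with independent couplings.

The exchange of a charged vector boson of mass $M$ gives

$$
-\frac{J^\mu J^\dagger_\mu-|q\cdot J|^2/M^2}{M^2-q^2},
$$

where $J^\mu$ is the current in eq. (7). The exchange of a scalar with source $S$ gives $+SS^\dagger/(M^2-q^2)$. By the Dirac equation, the longitudinal term acts as a scalar with coupling $mx/M$. We use the Fierz identities

$$
\begin{aligned}
(\bar N_i\gamma^\mu P_Le)(\bar e\gamma_\mu P_LN_j)&=(\bar N_i\gamma^\mu P_LN_j)(\bar e\gamma_\mu P_Le),\\
(\bar N_iP_Le)(\bar eP_RN_j)&=-\tfrac12(\bar N_i\gamma^\mu P_RN_j)(\bar e\gamma_\mu P_Le).
\end{aligned}
$$

All charged exchanges then take the form

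$$
-(\bar e\gamma_\mu P_Le)\sum_k\frac{\bar N\gamma^\mu(X_kP_L+Y_kP_R)N}{M_k^2-q^2}.\tag{8}
$$

From here on $k$ labels the distinct masses. Summing over the bosons of mass $M_k$, we have

$$
X_k=\sum xx^\dagger\ge0,\qquad Y_k=\frac12\sum hh^\dagger+\frac{m^2}{2M_k^2}X_k\ge0.
$$

The essential point is that vectors and scalars enter eq. (8) with the same sign.

The operator (8) has a direct contraction with $q^2=t$ and a crossed one with $q^2=u$. The latter carries a minus sign and is rearranged with $\bar u_2\gamma^\mu P_{L,R}v_1=\bar u_1\gamma^\mu P_{R,L}v_2$. The denominators are $M_k^2-t=\frac12s\beta(z_k-c)$ and $M_k^2-u=\frac12s\beta(z_k+c)$, where

$$
z_k=z_0+\frac{2M_k^2}{s\beta},\qquad z_0=\frac{1+\beta^2}{2\beta}>1.
$$

The full amplitude is the electron current contracted with $\bar u_1\gamma^\mu(v_{ij}+a_{ij}\gamma_5)v_2$, where

$$
\begin{aligned}
v(c)&=v_0+\sum_k\left[\frac{w_k}{z_k-c}-\frac{w_k^T}{z_k+c}\right],& w_k&=\frac{X_k+Y_k}{s\beta},\\
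a(c)&=a_0+\sum_k\left[\frac{\tilde w_k}{z_k-c}+\frac{\tilde w_k^T}{z_k+c}\right],& \tilde w_k&=\frac{Y_k-X_k}{s\beta}.
\end{aligned}\tag{9}
$$

The neutral bosons contribute

$$
v_0=\sum_l\frac{g_l(G_l-G_l^T)}{2D_l},\qquad a_0=-\sum_l\frac{g_l(G_l+G_l^T)}{2D_l},
$$

with $D_l=M_l^2-s-iM_l\Gamma_l$. Thus $v_0$ is antisymmetric and $a_0$ is symmetric. Furthermore $w_k\ge0$, and $w_k=0$ implies $\tilde w_k=0$. These properties hold for both values of $\lambda$.

The electron current is proportional to $\boldsymbol\epsilon=\hat{\mathbf x}+i\lambda\hat{\mathbf y}$. In terms of the two-component spinors $\xi_1$ and $\eta_2=-i\sigma_2\xi_2^*$, the neutrino currents are

$$
\bar u_1\boldsymbol\gamma v_2=\sqrt s\,\xi_1^\dagger\left[\boldsymbol\sigma-(1-\gamma^{-1})\,\mathbf n\,(\mathbf n\cdot\boldsymbol\sigma)\right]\eta_2,\qquad
\bar u_1\boldsymbol\gamma\gamma_5v_2=-i\beta\sqrt s\,\xi_1^\dagger(\mathbf n\times\boldsymbol\sigma)\eta_2 .
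$$

The pair is therefore in a spin triplet. In the orthonormal basis $(\mathbf n,\hat{\boldsymbol\theta},\hat{\boldsymbol\varphi})$ its polarization vector is

$$
\mathbf e_{ij}=v_{ij}\,\mathbf e_V+\lambda\beta\,a_{ij}\,\mathbf e_A,\qquad
\mathbf e_V=\left(\frac{\sin\theta}{\gamma},\,c,\,i\lambda\right),\quad \mathbf e_A=(0,\,1,\,i\lambda c).\tag{10}
$$

We absorb a positive factor independent of $c$ into $v$ and $a$, so that $d\sigma/dc=\sum_{ij}|\mathbf e_{ij}|^2$.

A triplet with polarization vector $\mathbf e$ has $C_{ab}=\delta_{ab}-2\operatorname{Re}(e_ae_b^*)/|\mathbf e|^2$. Since $\mathbf e_A$ has no component along $\mathbf n$, we get

$$
\left(C_{\theta\theta}+C_{\varphi\varphi}\right)\frac{d\sigma}{dc}=\frac{2\sin^2\theta}{\gamma^2}\,V(c),\qquad V(c)=\|v(c)\|^2,\tag{11}
$$

where $\|v\|^2=\operatorname{Tr}v^\dagger v$. The transverse spin correlation thus measures the vector amplitude alone, at every angle. For pure $Z^0$ exchange this agrees with [7].

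At $90^\circ$, eq. (10) gives

$$
F(0)=\frac{\beta^2\|a(0)\|^2}{(2-\beta^2)\|v(0)\|^2+\beta^2\|a(0)\|^2}.\tag{12}
$$

A Dirac neutrino with a chiral neutral current coupling has $F(0)=\beta^2/2$. It differs from the Majorana value by more than $1/2$ at every energy.

### 3.2 Inequalities for Majorana and Dirac Neutrinos

Let us define

$$
J(c)=\int_0^cV(c')\,dc'.
$$

In Section 3.4 we show that $J$ is a positive multiple of the observable $I$ of the Summary.

**Majorana neutrinos.** For $d=1$ we have $v_0=0$, and the $w_k$ are non-negative numbers. Hence

$$
v_M(c)=c\sum_k\frac{2w_k}{z_k^2-c^2}.\tag{13}
$$

The function $V(c)/c^2$ is non-decreasing on $(0,1)$. So is its average over $(0,c)$ with weight $c'^2$, which is $3J(c)/c^3$. It follows that

$$
J(c_1)\le\left(\frac{c_1}{c_2}\right)^3J(c_2),\qquad 0<c_1<c_2\le1.\tag{14}
$$

The bound cannot be improved, because the ratio $J(c_1)/J(c_2)$ tends to $(c_1/c_2)^3$ when a single charged boson becomes heavy.

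The remaining linear inequalities can be found as well. Put $\zeta_k=1/z_k^2$ and $\zeta_0=1/z_0^2<1$. We square eq. (13) and use

$$
\frac1{(1-\zeta_kc^2)(1-\zeta_{k'}c^2)}=\int_0^1\frac{d\xi}{\left[1-(\xi\zeta_k+(1-\xi)\zeta_{k'})c^2\right]^2}.
$$

This gives

$$
V(c)=\int_0^{\zeta_0}d\nu(\zeta)\,\frac{c^2}{(1-\zeta c^2)^2}\tag{15}
$$

with a non-negative measure $\nu$. Conversely, every $\zeta\in(0,\zeta_0)$ is realized by one charged boson of suitable mass. For an integrable weight $g$, the inequality $\int_0^1gV\,dc\ge0$ therefore holds in all Majorana models if and only if

$$
\int_0^1\frac{g(c)\,c^2\,dc}{(1-\zeta c^2)^2}\ge0\quad\text{for all }0\le\zeta\le\zeta_0.\tag{16}
$$

This proves Result II.

**Dirac neutrinos.** Every model with $v(0)\neq0$ violates eq. (14) for small $c_1$, since then $J(c_1)\simeq V(0)c_1$. A uniform gap is obtained when the charged bosons couple the electron only to $\Psi$, and not to $\Psi^c$. In this case

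$$
v(c)=f(c)\,Q-f(-c)\,Q^T,\qquad f(c)=f_0+\sum_k\frac{\omega_k}{z_k-c},\qquad \omega_k\ge0,\tag{17}
$$

where $Q=\frac12\begin{pmatrix}1&i\\-i&1\end{pmatrix}$ and $Q^T=1-Q$ are orthogonal projectors. Thus $V=|f(c)|^2+|f(-c)|^2$.

We assume that for each beam helicity either $\operatorname{Re}f_0\ge0$ or all $\omega_k$ vanish. This includes all models with neutral exchange only. It also includes a Dirac neutrino which acquires Standard Model gauge couplings by mixing, at any $s>M_Z^2$. In that case $g_l\propto-\frac12+\sin^2\theta_W$ and $\operatorname{Re}D_l$ are both negative for left-handed electrons, and right-handed electrons have no charged exchange.

We compare $V$ with the function

$$
K(c)=\frac{1+\zeta_0c^2}{(1-\zeta_0c^2)^2}=\frac{d}{dc}\,\frac{c}{1-\zeta_0c^2}.
$$

If all $\omega_k$ vanish, $V$ is constant and $V/K$ is non-increasing. Otherwise define

$$
E=(1-\zeta_0c^2)\left[\operatorname{Re}f_0+\sum_k\frac{\omega_kz_k}{z_k^2-c^2}\right],\qquad
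O=(1-\zeta_0c^2)\sum_k\frac{\omega_kz_0}{z_k^2-c^2}.
$$

Because $z_k\ge z_0$, both functions are non-increasing and $0\le O\le E$. Separating the even and odd parts of $f$, we find

$$
\frac V{2K}=(1-\tau)E^2+\tau O^2+\frac{(\operatorname{Im}f_0)^2}{K},\qquad \tau=\frac{\zeta_0c^2}{1+\zeta_0c^2}.
$$

The derivative of the first two terms is $\tau'(O^2-E^2)+(1-\tau)(E^2)'+\tau(O^2)'\le0$. The last term is also non-increasing. Hence $V/K$ is non-increasing, and so is its average with weight $K$. This gives

$$
J(c_1)\ge\frac{c_1}{c_2}\,\frac{1-\zeta_0c_2^2}{1-\zeta_0c_1^2}\,J(c_2)\ge\frac{c_1}{c_2}\,\frac{1-c_2^2}{1-c_1^2}\,J(c_2),\tag{18}
$$

which is Result III. With $c_1=\frac14$ and $c_2=\frac12$, eqs. (14) and (18) become

$$
J(\tfrac14)\le\tfrac18\,J(\tfrac12)\quad\text{(Majorana)},\qquad
J(\tfrac14)\ge\tfrac25\,J(\tfrac12)\quad\text{(Dirac)}.\tag{19}
$$

Both inequalities are linear and contain no parameters. They survive averaging over $\lambda$ and over the collision energy, provided $\theta$ is measured in the rest frame of the pair. The second one applies equally to a pseudo-Dirac pair, since a small splitting does not change eq. (17).

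### 3.3 Models That Cannot Be Distinguished

If the interference is destructive, a Dirac model can be tuned to have $v(0)=0$ and may then satisfy eq. (14). We now ask whether any tuning can reproduce the complete density matrix.

Fix $s$ and $\lambda$. Suppose that a model $(v,a)$ with $d$ species has the same $\rho(c)$ as a Majorana model $(v_M,a_M)$ on some interval of angles, up to a constant factor. We scale the factor to one and assume $\rho\not\equiv0$. The two models may contain different bosons.

The vectors $\mathbf e_V$ and $\mathbf e_A$ are linearly independent for $|c|<1$. The equality of the density matrices therefore means

$$
\|v\|^2=v_M^2,\qquad \operatorname{Tr}v^\dagger a=v_Ma_M,\qquad\|a\|^2=|a_M|^2.\tag{20}
$$

These are identities between rational functions, so they extend to all real $c$ away from the poles.

If $v_M\equiv0$, then $v\equiv0$ and neither model has charged exchanges. Both $a$ and $a_M$ are then constant, and $a$ is symmetric.

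Otherwise, the first identity shows that $v$ and $v_M$ have the same poles $\pm z_1,\dots,\pm z_p$. Between the poles

$$
v_M'(c)=\sum_kw_k\left[\frac1{(z_k-c)^2}+\frac1{(z_k+c)^2}\right]>0 .
$$

The function $v_M$ thus runs from $-\infty$ to $+\infty$ between any two adjacent poles. It has $2p-1$ distinct real zeros, and it also vanishes at infinity. By eq. (20), every element of $v$ vanishes at the same points.

Multiply $v_M$ and the elements of $v$ by $\prod_k(z_k^2-c^2)$. The results are polynomials of degree at most $2p-1$ with $2p-1$ common zeros, and are therefore proportional. Hence $v=Tv_M$, where $T$ is a constant matrix with $\|T\|=1$. Since $v(-c)^T=-v(c)$ and $v_M$ is odd, $T$ is symmetric.

The second identity now gives $\operatorname{Tr}T^\dagger a=a_M$. Together with the third it implies

$$
\|a-Ta_M\|^2=\|a\|^2-|a_M|^2=0.
$$

In both cases we have found

$$
v(c)=T\,v_M(c),\qquad a(c)=T\,a_M(c),\qquad T=T^T\ \text{constant}.\tag{21}
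$$

Conversely, eq. (21) gives $\rho=\|T\|^2\rho_M$. This proves Result IV.

A complex symmetric matrix can be diagonalized by a unitary change of the species basis. The only exact imitations are therefore sets of Majorana neutrinos, each produced in identical pairs with the same amplitude up to a constant.

For the Dirac models (17), eq. (21) requires $f$ to be odd. All poles of $f$ lie at positive $c$, so this forces $\omega_k=0$ and $f_0=0$. Such a Dirac neutrino has the spin density matrix of a Majorana neutrino only if it is produced by neutral exchange with a purely axial net coupling.

### 3.4 Measurements at Future $e^+e^-$ Colliders

The spins are measured through the decays. For each neutrino, choose a decay channel and a unit vector $\mathbf q$ built from the decay products in its rest frame. By rotational invariance the decay matrix is proportional to $1+\alpha\,\mathbf q\cdot\boldsymbol\sigma$, where $\alpha$ is the analysing power. At fixed $c$ the joint distribution is proportional to

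$$
1+\alpha_1\mathbf B_1\!\cdot\mathbf q_1+\alpha_2\mathbf B_2\!\cdot\mathbf q_2+\alpha_1\alpha_2\,\mathbf q_1\!\cdot C\,\mathbf q_2.\tag{22}
$$

For a Majorana neutrino this needs no assumption about the decay interaction. By eq. (5), the distribution at $90^\circ$ is exactly $1+\alpha_1\alpha_2(q_{1x}q_{2x}+q_{1y}q_{2y}-q_{1z}q_{2z})$.

For $d>1$, eq. (22) measures the matrix (1) if the decay matrix, summed over the selected channels, is proportional to the identity in species space. This holds for the $V-A$ decays $N\to\ell^\mp W^\pm$ of a Dirac or pseudo-Dirac neutrino when the widths are equal, both charges are kept, and the sign of $\mathbf q$ is reversed with the lepton charge. Oscillations then act as a unitary transformation of the species and drop out. As in top quark decay [14], the down-type fermion from the $W$ has $|\alpha|=1$ at tree level.

Let $\Delta\phi$ be the difference of the azimuths of $\mathbf q_1$ and $\mathbf q_2$ about the common axis $\mathbf n$. On the unit sphere $\langle q_\theta\cos\phi\rangle=\langle q_\varphi\sin\phi\rangle=\pi/8$. Equations (11) and (22) then give

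$$
\langle\cos\Delta\phi\rangle\,\frac{d\sigma}{dc}=\frac{\pi^2}{32}\,\frac{\alpha_1\alpha_2}{\gamma^2}\,\sin^2\theta\;V(c).\tag{23}
$$

This shows that $I(c)$ is a positive multiple of $J(c)$. The luminosity, branching ratios and analysing powers cancel in the ratio $I(\frac14)/I(\frac12)$.

The signal (23) falls as $1/\gamma^2$. With polarized beams this suppression can be avoided. Take a fixed $\lambda$, $\alpha_1=\alpha_2=1$, full acceptance and no background. Let $|A\rangle$ be the normalized triplet state with polarization vector $\mathbf e_A$, and compute for each event

$$
\hat F=\tfrac14\langle A|(1+3\mathbf q_1\!\cdot\boldsymbol\sigma)\otimes(1+3\mathbf q_2\!\cdot\boldsymbol\sigma)|A\rangle.
$$

By eq. (22), its mean at fixed $c$ is $\langle A|\rho|A\rangle/\operatorname{Tr}\rho$. Projecting eq. (10) orthogonally to $\mathbf e_A$, we find

$$
\langle1-\hat F\rangle\frac{d\sigma}{dc}=D(c)\,V(c),\qquad D=\frac{1-c^2}{\gamma^2}+\frac{(1-c^2)^2}{1+c^2}\ge(2-\beta^2)(1-c^2)^3.\tag{24}
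$$

We also need the second moment. Put $b=2c/(1+c^2)$. Then

$$
\hat F-\tfrac14=\pm\tfrac34b\,(q_{1n}+q_{2n})+\tfrac94\,\mathbf q_1\!\cdot C_A\mathbf q_2,\qquad C_A=\operatorname{diag}\!\left(1,-\sqrt{1-b^2},\sqrt{1-b^2}\right).
$$

For any distribution (22), the squares of the two terms and their cross term have means at most $b^2/2$, $\frac9{16}(3-2b^2)$ and $3b/4$, respectively. The sum is below $2$. Since $\langle\hat F\rangle\ge0$, we get $\langle(1-\hat F)^2\rangle<2+\frac38+\frac9{16}<3$.

Consider now the statistic

$$
\mathcal S=(3-17c^2)(1-c^2)^6\,\frac{1-\hat F}{D(c)}.
$$

The polynomial factor equals $c^{-2}\frac{d}{dc}[c^3(1-c^2)^7]$. Since $V/c^2$ is non-decreasing, an integration by parts gives $\langle\mathcal S\rangle\le0$ in every Majorana model.

For a Dirac neutrino with a chiral neutral current coupling, $V$ is constant and $d\sigma/dc=2V(1+\beta^2c^2)$. The weight $(1-c^2)^6$ has the integral $\mu=1024/3003$ over $(0,1)$. Its normalized moments of $c^2$, $c^4$ and $c^6$ are $1/15$, $1/85$ and $1/323$. With eq. (24) this gives

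$$
\langle\mathcal S\rangle=\frac{14\,\mu}{15\,(1+\beta^2/3)},\qquad
\langle\mathcal S^2\rangle\le\frac{84\,\mu\,(1+\beta^2/19)}{5\,(2-\beta^2)^2(1+\beta^2/3)},
$$

and hence

$$
\frac{\operatorname{Var}\mathcal S}{\langle\mathcal S\rangle^2}\le56.6\,\frac{(1+\beta^2/19)(1+\beta^2/3)}{(2-\beta^2)^2}<80.\tag{25}
$$

With 720 such events, the expected sample mean lies at least three standard deviations above that of every Majorana model, at any energy. For the values $m=150$ GeV and $\sqrt s=500$ GeV used in [2], 350 events are enough. These numbers are upper bounds for an ideal detector, and the statistic has not been optimized.

## 4 Conclusions

The identity of the two Majorana neutrinos in $e^+e^-\to NN$ fixes their spin state at $90^\circ$ completely, to all orders in any interaction. In the general gauge models of [2], the positivity of the exchange residues extends this to an optimal inequality over finite angular ranges. At tree level, the spin density matrix at one energy separates a Majorana neutrino from all Dirac and degenerate alternatives, except for the replicas (21).

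The new tests apply to Dirac neutrinos with vector couplings, which satisfy the earlier forward-backward relations. They also apply to unresolved pseudo-Dirac pairs, which reproduce the Majorana rate of same-sign leptons. Where same-sign leptons are conclusive, counting them needs far fewer events. Loop corrections to Results II–IV, detector effects and single neutrino production have not been treated here.
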